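\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\diam}{diam}
\newcommand{\pthree}{\mathbb{P}^3}
\newcommand{\pn}{\mathbb{P}^n}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}

\title{A Short Proof of the Martin--Migliore Theorem\\
on Curves with Equal Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

The purpose of this note is to give a short proof of a theorem of Martin
and Migliore on space curves.  They showed in \cite{MM} that the ideal of a
curve $C$ can have a generator of unusually high degree only if
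$h^1(\cI_C(t))$ and $h^2(\cI_C(t))$ agree in the last few degrees in which
they are non-zero.  Their main theorem \cite[Theorem~2.5]{MM} determines,
from the Hilbert function, which curves in $\pthree$ can be carried by
basic double links to a curve with this property.  We reduce it to the
following remark: a finitely supported sequence of integers can be lowered
to zero if and only if it has no negative entry.  The sequence in question
is a tail of the third difference of the Hilbert function.

The third difference is, up to sign, the postulation character of
Martin-Deschamps and Perrin \cite{MDP}, and its behavior under a double
link is known; see \cite[Proposition~3.6]{N}.  The closest earlier work is
that of Nollet, who describes all the characters that can be reached from
a given curve by means of a theory of domination of admissible characters
\cite[Sections 2 and 3]{N}, and that of Migliore and Nagel
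\cite[Section~4]{MN}, who remove the increases of an $h$-vector one at a
time in order to make it Cohen--Macaulay.  Our induction is of the same kind
as theirs and as the one in \cite{MM}.  The simplification comes from
noticing that \emph{both} sides of the theorem, including its hypothesis on
the index of speciality, are sign conditions on a single sequence.  One then
has to examine only one link at a time, and the links may be made in any
order.  We need no counting function for chains of links, no lemma on the
growth of the index of speciality, and no theory of domination.

The note is arranged as follows.  In the first section we fix notation and
recover the bound of \cite{MM} on the degrees of the generators of the
ideal of a curve.  The second section contains the main result,
Theorem~\ref{main}, whose proof uses no structure theorem of liaison.  In
the third section we combine it with the classical Lazarsfeld--Rao theorem,
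as Martin and Migliore do, and obtain their description of all the curves
with equal cohomology in a liaison class.  The last section returns to
generators of high degree.  There we show that the bound stated for
arbitrary dimension in \cite[Proposition~1.10]{MM} holds for surfaces but
fails in every dimension at least three, and we prove a corrected bound.
All comparisons are with the arXiv text \cite{MM}; we have not been able to
consult the journal version \cite{MMN}, written with Nollet.

\section{Degrees of Generators for Curves}

Let $S=k[x_0,\dots,x_n]$, where $k$ is algebraically closed of any
characteristic.  Subschemes $V\subsetneq\pn$ are understood to be locally
Cohen--Macaulay of pure dimension $d\geq1$.  We write $I_V$ for the
saturated ideal, $\alpha(V)$ and $\omega(V)$ for the least and greatest
degrees of its minimal generators, and $H(V,t)$ and $P(V,t)$ for the Hilbert
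function and polynomial of $S/I_V$.  With $\Delta u(t)=u(t)-u(t-1)$, let
$\sigma(V)$ be the least integer such that $\Delta^{d+1}H(V,t)=0$ for all
$t\geq\sigma(V)$.  Put
\[
h^i(t)=h^i_V(t)=\dim_k H^i_{\mathfrak m}(S/I_V)_t ,
\]
which is $h^i(\pn,\cI_V(t))$ for $1\leq i<n$.  The index of speciality
$e(V)$ is the last degree in which $h^{d+1}$ is non-zero.  For
$1\leq i\leq d$ the function $h^i$ has finite support, and
$\diam H^i_*(\cI_V)$ is the number of integers in the smallest interval
containing that support.  For a curve $C$ which is not arithmetically
Cohen--Macaulay (ACM), $r_o(C)$ is the last degree in which $h^1$ is
non-zero.

We use three standard facts.  First \cite[Theorem~4.4.3]{BH},
\begin{equation}\label{serre}
H(V,t)-P(V,t)=\sum_{i=1}^{d+1}(-1)^ih^i(t)\qquad\text{for all }t\in\mathbb Z.
\end{equation}
Second, $h^{d+1}$ is non-increasing, since a linear non-zerodivisor acts
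surjectively on the top local cohomology.  Third, by Mumford's theorem
\cite[Lecture~14]{Mu}, if $m\geq0$ and $h^i(m-i)=0$ for all $i\geq1$, then
$\omega(V)\leq m$.

\begin{lemma}\label{diff}
Let $j\geq d+1$.  Then $H(V,t)=P(V,t)$ for all $t\geq a$ if and only if
$\Delta^jH(V,t)=0$ for all $t\geq a+j$.
\end{lemma}

\begin{proof}
A function $u$ which is zero for $t\gg0$ vanishes for $t\geq a$ exactly when
$\Delta u$ vanishes for $t\geq a+1$.  Apply this $j$ times, starting with
$u=H-P$, and note that $\Delta^jP=0$.
\end{proof}

\begin{defn}
Let $r\geq1$.  A non-ACM curve $C$ has \emph{equal cohomology in the last
$r$ places} if $h^1(t)=h^2(t)$ for all $t\geq r_o(C)-r+1$.  (In particular
$e(C)=r_o(C)$.)  The case $r=\diam H^1_*(\cI_C)$ is called simply
\emph{equal cohomology} in \cite{MM}.
\end{defn}

The interest of this condition comes from the next statement, which
combines Propositions 1.3 and 1.4 of \cite{MM}.

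\begin{prop}\label{curvebound}
Every curve $C\subset\pn$ satisfies
$\omega(C)\leq\sigma(C)+\diam H^1_*(\cI_C)$.  If $r=\omega(C)-\sigma(C)$ is
positive, then $C$ has equal cohomology in the last $r$ places.
\end{prop}

\begin{proof}
Assume $r>0$.  By (\ref{serre}) and Lemma~\ref{diff}, $h^1(t)=h^2(t)$ for
$t\geq\sigma-2$.  By Mumford's theorem, $h^1(\omega-2)$ or $h^2(\omega-3)$
is non-zero.  As $h^2$ is non-increasing, $h^1$ is therefore non-zero in the
$r$ degrees $\sigma-2,\dots,\omega-3$.  Hence $r\leq\diam H^1_*(\cI_C)$ and
$r_o-r+1\geq\sigma-2$.
\end{proof}

\section{Equal Cohomology and Basic Double Links}

In this section and the next, curves lie in $\pthree$ and are not ACM, and
$r\geq1$ is fixed.  Let $F\in I_C$ and $G\in S$ be coprime forms of positive
degrees $f$ and $g$.  The \emph{basic double link} $C:(g,f)\to Z$ is defined
by the ideal $J=GI_C+(F)$.  Coprimality gives $J:G=I_C$, so there is an
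exact sequence
\begin{equation}\label{seq}
0\longrightarrow (S/I_C)(-g)\stackrel{G}{\longrightarrow} S/J
\longrightarrow S/(F,G)\longrightarrow 0.
\end{equation}
Since $S/(F,G)$ is Cohen--Macaulay of dimension two, $J$ is the saturated
ideal of a curve $Z$ with $h^1_Z(t+g)=h^1_C(t)$.  Thus $r_o(Z)=r_o(C)+g$.
The third difference of the Hilbert function of $S/(F,G)$ has generating
function $(1+z+\dots+z^{g-1})(1-z^f)$.  So for $t\geq0$,
\begin{equation}\label{rule}
\Delta^3H(Z,t+g)=\Delta^3H(C,t)-
\begin{cases}1&\text{if } f-g\leq t\leq f-1,\\ 0&\text{otherwise.}\end{cases}
\end{equation}

\begin{defn}
Put $\nu(C)=r_o(C)-r+3$.  The \emph{tail} of $C$ is the finitely supported
sequence
\[
\tau_C(j)=\Delta^3H(C,\nu(C)+j),\qquad j=1,2,\dots.
\]
We write $\tau_C\geq0$ if it has no negative entry.
\end{defn}

\begin{thm}[{\cite[Theorem~2.5]{MM}}]\label{main}
Let $C$ be a curve in $\pthree$.  Some sequence of basic double links leads
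from $C$ to a curve with equal cohomology in the last $r$ places if and only
if
\begin{equation}\tag{$*$}
\begin{gathered}
e(C)\leq r_o(C)\quad\text{and}\\
\Delta^2H(C,r_o(C)-r+3)\leq\dots\leq\Delta^2H(C,r_o(C)+2)\leq0.
\end{gathered}
\end{equation}
\end{thm}

\begin{proof}
We first express both conditions by the tail, using $H-P=h^2-h^1$.  By
Lemma~\ref{diff} with $j=3$, \emph{equal cohomology in the last $r$ places
means $\tau=0$}.  Next, \emph{$(*)$ means $\tau\geq0$}.  Indeed, if
$e\leq r_o$, then $\Delta^2H(t)=0$ for $t\geq r_o+3$, so both conditions say
that $\Delta^2H$ is non-decreasing from degree $\nu$ on.  If $e>r_o$, both
fail, because $\Delta^3H(e+3)=-h^2(e)<0$.

Now consider a link $C:(g,f)\to Z$, so that $\nu(Z)=\nu(C)+g$.  By
(\ref{rule}) we have $\tau_C(j)\geq\tau_Z(j)$, except possibly when
$\nu(C)+j<0$, in which case $\tau_C(j)=0$.  So $\tau_Z\geq0$ implies
$\tau_C\geq0$, and a sequence of links which ends with $\tau=0$ must begin
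with $\tau\geq0$.

Conversely, let $\tau_C\geq0$.  Then $\Delta^2H(C,t)\leq0$ for $t\geq\nu$,
whereas $\Delta^2H(C,\alpha-1)=\alpha>0$.  Hence $\nu\geq\alpha$.  If
$\tau_C(j)>0$, we can therefore choose a non-zero $F\in I_C$ of degree
$\nu+j+1$, and a linear form $G$ not dividing $F$.  By (\ref{rule}), this
link lowers the $j$th entry of the tail by one and changes no other.  After
$\sum_j\tau_C(j)$ such links the tail is zero.
\end{proof}

\begin{example}
In \cite[Example~5.1]{MM} one has $r=2$, $\nu=10$ and
$\Delta^2H=(1,2,\dots,10,-2,-1)$, so the tail is $(1,1,0,\dots)$.  Clearing
its entries from left to right takes surfaces of degrees $12$ and $14$, and
clearing them from right to left takes degrees $13$ and $13$.  These are
the two sequences of links exhibited there.
\end{example}

\section{The Curves with Equal Cohomology in a Liaison Class}

Let $\cL$ be an even liaison class of non-ACM curves in $\pthree$.  It is
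closed under basic double links, and $r_o$ is bounded below on it.  Fix a
\emph{minimal} curve $C_0\in\cL$, that is, one with least $r_o$, and let
the \emph{shift} $\cL^h$ consist of the curves in $\cL$ with
$r_o=r_o(C_0)+h$.  A \emph{deformation} will always be one through curves of
$\cL$ with constant cohomology.  We quote the Lazarsfeld--Rao structure
theorem \cite{LR,BM,BBM,MDP} in the following form.
\begin{enumerate}
\item[(LR1)] Each curve in $\cL^h$ is a deformation of a curve obtained from
$C_0$ by $h$ basic double links with $g=1$.
\item[(LR2)] Two curves in $\cL^h$ with the same Hilbert function are
deformations of each other.
\end{enumerate}

Let $\cL_r$ be the set of curves in $\cL$ with equal cohomology in the last
$r$ places.  Theorem~\ref{main} and (LR1) give at once:

\begin{cor}[{\cite[Corollary~2.6]{MM}}]
The set $\cL_r$ is non-empty if and only if $C_0$ satisfies $(*)$.\qed
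\end{cor}

When $r$ is the diameter, the next result is \cite[Theorem~3.4]{MM}.  Its
proof needs neither a normal form for sequences of links nor a lemma for
exchanging adjacent links.

\begin{thm}\label{structure}
Suppose $\cL_r\neq\emptyset$, and put
$N=\sum_j\tau_{C_0}(j)=-\Delta^2H(C_0,\nu(C_0))$.
\begin{enumerate}
\item[\rm(a)] The set $\cL_r\cap\cL^h$ is non-empty exactly when $h\geq N$,
and it is finite up to deformation.
\item[\rm(b)] Let $D\in\cL_r\cap\cL^N$.  Every $C\in\cL_r\cap\cL^h$ is
obtained from $D$ by $h-N$ basic double links within $\cL_r$ and a
deformation.  In particular, $D$ is unique up to deformation.
\end{enumerate}
\end{thm}

\begin{proof}
The proof of Theorem~\ref{main} shows that $\cL_r\cap\cL^N\neq\emptyset$ and
that $\nu(C_0)>0$; so $\nu>0$ on all of $\cL$.  Give a link $X:(1,f)\to Z$
the \emph{label} $j=f-\nu(X)-1$.  By (\ref{rule}), it lowers the $j$th entry
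of the tail by one if $j\geq1$, and leaves the tail alone if $j\leq0$.  Put
$\varphi_X(t)=\dim_k(I_X)_{\nu(X)+t}$.  A link with label $j$ can be made on
$X$ exactly when $\varphi_X(j+1)>0$, and since $I_Z/GI_X\cong(S/(G))(-f)$,
its effect is
\begin{equation}\label{phi}
\varphi_Z(t)=\varphi_X(t)+\dim_k k[x_0,x_1,x_2]_{t-j}.
\end{equation}
The added term is non-negative and depends only on the label.

Let $C\in\cL_r\cap\cL^h$, and take a sequence of links from $C_0$ as in
(LR1).  Since $\tau_C=0$, each label $j\geq1$ occurs exactly $\tau_{C_0}(j)$
times.  Hence $h\geq N$.  The same reasoning applied to $D$ shows that
$\varphi_D$ is $\varphi_{C_0}$ plus the terms of these $N$ positive labels.

Starting from $D$, make links with the other $h-N$ labels, in their original
order.  Each can be made: at that moment $\varphi$ has received every term
it had received before the corresponding link of the original sequence, so
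it is at least as large.  The tail stays zero.  The last curve has the same
shift and the same $\varphi$ as $C$, so (LR2) gives (b).

Finally, a curve in $\cL_r$ has $\nu\geq\alpha$, so it admits a link with
label $0$.  Thus $\cL_r$ meets every $\cL^h$ with $h\geq N$.  For
$C\in\cL_r\cap\cL^h$, the function $\Delta^2H(C,t)$ vanishes for
$t\geq\nu(C_0)+h$, and $0\leq H(C,t)\leq\dim_kS_t$ for all $t$.  This leaves
finitely many Hilbert functions, and (LR2) completes the proof of (a).
\end{proof}

\section{Generators of High Degree}

In a basic double link, every element of $GI_C+(F)$ of degree less than $f$
is divisible by $G$, and $F$ is not.  So the new ideal has $\omega\geq f$.
This produces curves attaining the bound of Proposition~\ref{curvebound};
compare \cite[Proposition~5.2]{MM}.

\begin{cor}
Suppose a non-ACM curve $C\subset\pthree$ satisfies $(*)$ with
$r=\diam H^1_*(\cI_C)$, and $\Delta^2H(C,r_o(C)+2)<0$.  Then $C$ is evenly
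linked to a curve $Z$ with $\omega(Z)=\sigma(Z)+r$.
\end{cor}

\begin{proof}
Here $\tau_C(r)>0$.  Clear the tail, making a link with label $r$ last.  The
resulting curve has $\sigma(Z)\leq\nu(Z)$ and $\omega(Z)\geq f=\nu(Z)+r$.
Proposition~\ref{curvebound} forces equality.
\end{proof}

For $V\subset\pn$ of any dimension $d$, the inequality
\begin{equation}\label{claim}
\omega(V)\leq\sigma(V)+\max_{1\leq i\leq d}\diam H^i_*(\cI_V)
\end{equation}
is stated, with an outline of proof, in \cite[Proposition~1.10]{MM}.  We
first prove it with a sum in place of the maximum, together with the sharper
form for surfaces indicated in \cite{MM}.  We then show that (\ref{claim})
itself fails for $d\geq3$.

\begin{prop}\label{general}
{\rm(a)} The difference $\omega(V)-\sigma(V)$ is at most the number of pairs
$(i,t)$ with $1\leq i\leq d$ and $h^i(t)\neq0$.  In particular,
\[
\omega(V)\leq\sigma(V)+\sum_{i=1}^d\diam H^i_*(\cI_V).
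\]
{\rm(b)} If $d=2$, then $\omega(V)\leq\sigma(V)+\diam H^2_*(\cI_V)$.
\end{prop}

\begin{proof}
Put $a=\sigma-d-1$.  By Lemma~\ref{diff}, the sum in (\ref{serre}) vanishes
for $t\geq a$.

(a) Let $q\geq a$ be least with $h^{d+1}(q)=0$.  For $a\leq t<q$, the term
$h^{d+1}(t)$ must be cancelled in (\ref{serre}), which gives a pair $(i,t)$.
For $q+d+1\leq m<\omega$, Mumford's theorem gives an $i\leq d+1$ with
$h^i(m-i)\neq0$.  Here $m-i\geq q$, so $i\leq d$, and we get a pair
$(i,m-i)$.  All these pairs are distinct, and there are at least
$(q-a)+(\omega-q-d-1)=\omega-\sigma$ of them.

(b) Let $\delta=\diam H^2_*(\cI_V)$.  For $t\geq a$ we have
$h^2(t)=h^1(t)+h^3(t)$.  So $h^3(a+\delta)=0$, since otherwise $h^2$ would
be non-zero in all the degrees $a,\dots,a+\delta$.  Also $h^2(t)=0$ for
$t>a+\delta$.  This is clear if $h^2(a)$ or $h^2(a+1)$ is non-zero.
Otherwise $h^3(a)=h^2(a+1)=0$, so $\cO_V$ is $(a+2)$-regular, and
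$h^2(t)=h^1(\cO_V(t))=0$ for $t>a$ by \cite[Lecture~14]{Mu}.  Thus
$h^1(a+\delta+2)=h^2(a+\delta+1)=h^3(a+\delta)=0$, and
$\omega\leq a+\delta+3=\sigma+\delta$.
\end{proof}

\begin{example}
Let $d\geq3$ and $n=d+2$.  We begin with a subscheme of the type studied by
Chang \cite{Ch}.  On $\pn$, the bundle
\[
\cE=\Omega^{d-2}(d)\oplus\Omega^{d}(d+1)^{\oplus n}
\]
is globally generated; let $\rho$ be its rank and $c$ its first Chern class.
At each point, the $(\rho-1)$-tuples of sections which are dependent there
have codimension two.  So a general tuple is dependent on a locus $W$ of
codimension at least two, and the Hilbert--Burch theorem gives
\[
0\longrightarrow\cO^{\rho-1}\longrightarrow\cE\longrightarrow\cI_W(c)
\longrightarrow0,
\]
with $W$ either empty or locally Cohen--Macaulay of pure dimension $d$.  For
$0<i<n$, the space $H^i(\Omega^p(t))$ is $k$ if $(i,t)=(p,0)$, and is zero
otherwise.  Hence $W$ is not empty, and the only non-zero values of $h^i_W$
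with $i\leq d$ are
\[
h^{d-2}_W(c-d)=1,\qquad h^d_W(c-d-1)=n.
\]
Moreover $H^{d+1}(\cI_W(t))$ embeds in $H^n(\cO(t-c))^{\rho-1}$, so
$h^{d+1}_W(t)=0$ for $t\geq c-n$.

Since $\cI_W(c)$ is globally generated, there is a non-zero $F\in I_W$ of
degree $c+3$.  Choose a linear form $G$ not dividing $F$, and put
$b=c-d+1$.  The sequence (\ref{seq}) holds equally in $\pn$.  It shows that
$GI_W+(F)$ is the saturated ideal of a locally Cohen--Macaulay subscheme $V$
of pure dimension $d$, whose intermediate cohomology consists of
\[
h^{d-2}_V(b)=1,\qquad h^d_V(b-1)=n.
\]
Together with duality for the complete intersection $S/(F,G)$, it also gives
\[
h^{d+1}_V(t)=h^{d+1}_W(t-1)+\dim_k(S/(F,G))_{b-t}.
\]
This is $n$ for $t=b-1$, is $1$ for $t=b$, and is $0$ for $t>b$.  So the sum
in (\ref{serre}) vanishes for $t\geq b-1$, and $\sigma(V)\leq b+d=c+1$ by
Lemma~\ref{diff}.  On the other hand $\omega(V)\geq\deg F=c+3$.  Both
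non-zero intermediate modules have diameter one.  Therefore $V$ violates
(\ref{claim}), and it attains equality in Proposition~\ref{general}(a).  For
$d=3$ one finds $c=29$, and $V$ is a threefold in $\mathbb P^5$ with
$\sigma=30$ and $\omega=32$.
\end{example}

\end{document}
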